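\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\convf}{\underset{f}{\Rightarrow}}
\newcommand{\convc}{\underset{C}{\Rightarrow}}
\numberwithin{equation}{section}

\title{\normalsize\textbf{SHARP CONDITIONS IN THE PARTICLE PICTURE OF NEGATIVE
SUB-FRACTIONAL BROWNIAN MOTION AND FRACTIONAL STABLE MOTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bojdecki and Talarczyk (2012) obtained negative sub-fractional Brownian motion
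from the occupation time up to time $T$ of a binary branching $\alpha$-stable
particle system with density $H_T$ and branching rate $V_T\to\infty$, under the
condition $T^7V_T/H_T\to0$. We prove that this limit occurs, with any norming
whatsoever, if and only if $V_T\to\infty$ and $T^{1-1/\alpha}V_T/H_T\to0$, and
that the convergence is then functional. This is a special case of a necessary
and sufficient criterion for $(1+\beta)$-branching, $0<\beta\le1$, which also
gives the particle picture of linear fractional stable motion that those
authors asked for. When the criterion fails we identify all limit points under
the natural norming.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine exactly for which densities and branching
rates a branching particle system gives rise to the processes
\begin{equation}\label{e:Z}
 \Big(\int_\R G\psi_t(x)M(dx)\Big)_{t\ge0}.
\end{equation}
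Here $G$ is the potential operator of the symmetric $\alpha$-stable motion in
$\R$, $M$ is a $(1+\beta)$-stable random measure, $0<\beta\le1$, and $\psi_t$
is one of
\begin{align}
 \psi_t&=\ind_{[0,t]},\label{e:p1}\\
 \psi_t&=\ind_{[0,t]}-\ind_{[-t,0]},\label{e:p2}\\
 \psi_t&=\ind_{[-t,t]}.\label{e:p3}
\end{align}
These processes are self-similar with index $H=\alpha+\frac1{1+\beta}$. They
are defined for $H<1$ in the cases \eqref{e:p1}, \eqref{e:p3}, and for $H<2$ in
the case \eqref{e:p2}. For $\beta=1$ and up to constants, \eqref{e:p1} gives
fractional Brownian motion (fBm), \eqref{e:p3} gives its odd part, and
\eqref{e:p2} with $H\ne1$ gives the centered Gaussian process $\zeta^H$ with
\[
 E\zeta^H_s\zeta^H_t=(1-H)\Big(s^{2H}+t^{2H}
 -\tfrac12\big((s+t)^{2H}+|t-s|^{2H}\big)\Big).
\]
This is sub-fractional Brownian motion if $H<1$ and negative sub-fractional
Brownian motion (nsfBm) if $H>1$. For $\beta<1$, \eqref{e:p1} gives a linear
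fractional stable motion (lfsm).

Bojdecki and Talarczyk \cite{BT} found particle pictures for the Gaussian
processes above. To reach nsfBm for all $H\in(1,2)$ they used the occupation
time, up to time $T$, of a binary branching system with Poisson initial density
$H_T$ and branching rate $V_T$. Their Theorem 2.15 gives convergence of finite
dimensional distributions if
\begin{equation}\label{e:BT}
 V_T\to\infty,\qquad T^7V_T/H_T\to0.
\end{equation}
They left infinite variance branching open. In particular they asked for a limit
theorem producing lfsm (see the end of the Introduction and Remark 2.16(b) in
\cite{BT}).

The closest other results concern a fixed branching rate. Deuschel and Rosen
\cite{DR} proved a central limit theorem for the occupation time of a fixed
finite variance system on test functions with zero integral. Fluctuation limits
on smooth test functions in large dimensions, which here means $H<1$, were
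obtained in \cite{BGT2} for $\beta=1$ and in \cite{BGT4} for $\beta<1$. High
density was introduced in \cite{BGT6} to overcome local extinction, and the
stable limits found there are processes in the time variable. A different
particle model for self-similar stable processes is studied in \cite{Tr}.

We show that \eqref{e:BT} can be replaced by
\[
 V_T\to\infty,\qquad T^{1-1/\alpha}V_T/H_T\to0,
\]
and that the convergence holds in the space of continuous functions. If this
condition fails, then no norming and no centering lead to $\zeta^H$. Theorem
\ref{t:main} gives the corresponding criterion for every $\beta\in(0,1]$ and
every $\alpha$ for which \eqref{e:Z} is defined. Theorem \ref{t:all} describes
the limits on and beyond the threshold.

The proof in \cite{BT} rests on third moments, which are infinite for
$\beta<1$. We work instead with the complex nonlinear equation for the
characteristic function, which is contractive in $L^1$. This reduces the
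fluctuation problem to a law of large numbers for the occupation time of one
interval. Necessity under arbitrary norming needs a separate comparison
argument.

We use the following notation:\\
$\lambda$: Lebesgue measure; $\la\mu,\varphi\ra=\int\varphi\,d\mu$;
$\|\cdot\|_r$: the norm of $L^r(\R)$;\\
$\vartheta$: the L\'evy process with $Ee^{iz\vartheta_t}=e^{-t|z|^\alpha}$;
$p_t$, $\T_t$, $\Delta_\alpha$: its density, semigroup and generator;
$G_t=\int_0^t\T_sds$;\\
$\convf$, $\convc$: weak convergence of finite dimensional distributions, and
weak convergence in $C([0,\infty))$;\\
$c,C$: positive constants which may change from line to line.\\
Powers of complex numbers with $\re z\ge0$ are principal values.

The model and the results are presented in Section 2, and the proofs in
Section 3.

\section{Results}

\subsection{The criterion}

Fix $\beta\in(0,1]$ and $\alpha>0$, put
\[
 q=1+\beta,\qquad H=\alpha+1/q,
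\]
and assume $H<2$. Particles start from a Poisson random measure with intensity
$H_T\lambda$ and move as independent copies of $\vartheta$. They branch at rate
$V_T$, with offspring generating function
\[
 \mathcal G(z)=z+(1-z)^q/q .
\]
For $\beta=1$ this is critical binary branching. Our only standing assumption
on the density and the rate is
\begin{equation}\label{e:stand}
 \inf_TH_T>0,\qquad \inf_TV_T>0 .
\end{equation}
Limits are taken as $T\to\infty$, possibly along a sequence. Let $N^T$ be the
empirical process, and define
\[
 O_T=\int_0^TN^T_sds,\qquad Y_T=\frac{O_T-TH_T\lambda}{F_T},\qquad
 F_T=(TV_TH_T)^{1/q}.
\]
For $\beta=1$ this is the variable $Y_T(1)$ of \cite[Theorem 2.15]{BT}. Its
behavior is governed by
\begin{equation}\label{e:kappa}
 \kappa_T=\frac{V_T}{(TH_T)^\beta}\times
 \begin{cases}1,&H<1,\\ \log T,&H=1,\\ T^{q-\beta/\alpha},&H>1,\end{cases}
 \qquad\quad \rho_T=\frac{TH_T}{F_T^2}.
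\end{equation}
Note that $\rho_T=1/V_T$ if $\beta=1$, and $\rho_T\to0$ if $\beta<1$.

A bounded real Borel function $\psi$ with compact support is called
\emph{admissible} if $H<1$ or $\int\psi=0$. An \emph{admissible family} is one
of \eqref{e:p1}--\eqref{e:p3} if $H<1$, and is \eqref{e:p2} if $H\ge1$. For
admissible $\psi$ the limit $G\psi=\lim_{t\to\infty}G_t\psi$ exists in
$L^q\cap L^\infty$ (see Section \ref{s:prel}). It equals $\gamma_\alpha*\psi$,
where $\gamma_\alpha$ is the classical potential kernel:
\[
 \gamma_\alpha(x)=c_\alpha|x|^{\alpha-1},\quad
 c_\alpha=\frac1{2\Gamma(\alpha)\cos(\pi\alpha/2)}\quad(\alpha\ne1),\qquad
 \gamma_1(x)=-\frac1\pi\log|x|.
\]
Let $M$ be the independently scattered random measure with
\[
 E\exp\Big\{i\int h\,dM\Big\}=\exp\Big\{\frac1q\int(-ih(x))^qdx\Big\}.
\]
It is the white noise for $q=2$, and is $q$-stable and totally skewed to the
right for $q<2$. We put $\la Z,\psi\ra=\int G\psi\,dM$.

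\begin{thm}\label{t:main}
Let $(\psi_t)_{t\ge0}$ be an admissible family. The following are equivalent.
\begin{itemize}
\item[(i)] $\kappa_T\to0$ and, in the case $\beta=1$, also $V_T\to\infty$.
\item[(ii)] $(\la Y_T,\psi_t\ra)_{t\ge0}\convc(\la Z,\psi_t\ra)_{t\ge0}$.
\item[(iii)] There are numbers $F'_T>0$ and deterministic functions $m_T$ such
that
\[
 \Big(\frac{\la O_T,\psi_t\ra-m_T(t)}{F'_T}\Big)_{t\ge0}
 \convf(\la Z,\psi_t\ra)_{t\ge0}.
\]
\end{itemize}
\end{thm}

For $\beta=1$ the covariance of the limit is
$\frac1{2\pi}\int\hat\psi_s(x)\overline{\hat\psi_t(x)}|x|^{-2\alpha}dx$, by
Plancherel's identity. With formula (2.17) of \cite{BT} this gives the sharp
form of Theorem 2.15 of that paper.

\begin{cor}\label{c:nsfbm}
Let $\beta=1$, $\frac12<\alpha<\frac32$, and let $\psi_t$ be given by
\eqref{e:p2}. The processes $\la O_T,\psi_\cdot\ra$ can be normalized to
converge in finite dimensional distributions to the nsfBm $\zeta^{\alpha+1/2}$
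if and only if
\[
 V_T\to\infty\quad\text{and}\quad T^{1-1/\alpha}V_T/H_T\to0 .
\]
In that case $\la Y_T,\psi_\cdot\ra\convc K\zeta^{\alpha+1/2}$ for a constant
$K>0$.
\end{cor}

The next special case answers the question about lfsm raised in \cite{BT}. We
write $x^{\la\alpha\ra}=|x|^\alpha\operatorname{sgn}x$.

\begin{cor}\label{c:lfsm}
Let $\beta<1$, $\alpha<\beta/(1+\beta)$, and let $H_T$, $V_T$ be constant. Then
\[
 \big(\la Y_T,\ind_{[0,t]}\ra\big)_{t\ge0}\convc
 \Big(\frac{c_\alpha}\alpha\int_\R
 \big((t-x)^{\la\alpha\ra}-(-x)^{\la\alpha\ra}\big)M(dx)\Big)_{t\ge0}.
\]
The limit is a multiple of the lfsm with parameters $a=1$, $b=-1$
\cite[Definition 7.4.1]{ST}, and every $H\in(1/q,1)$ is obtained.
\end{cor}

\begin{rem}
(a) In Corollary \ref{c:nsfbm} the exponent $1-1/\alpha$ lies in
$(-1,\frac13)$. High density is not needed for $H<\frac32$: one can take
$H_T=1$ and $V_T\to\infty$ with $V_T=o(T^{1/\alpha-1})$. For $H\ge\frac32$ it
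is unavoidable.

(b) For $\beta<1$ the branching rate need not grow. A system with constant
$H_T$ and $V_T$ satisfies (i) exactly when $\alpha<\beta$.

(c) For constant $V_T$ and $H>1$, the condition $\kappa_T\to0$ reads
$H_T^{-\beta}T^{1-\beta/\alpha}\to0$. A condition of this form is used in
\cite{BGT6} as a sufficient one for a different limit, with a larger norming,
which vanishes on functions with zero integral.
\end{rem}

\subsection{Limits on and beyond the threshold}

For $\kappa\in[0,\infty)$ let $U_\mu$ be the nonnegative solution of
\begin{equation}\label{e:U}
 U(t)=G_t\mu-\frac\kappa q\int_0^t\T_{t-s}\big(U(s)^q\big)ds .
\end{equation}
This is the log-Laplace equation for the occupation time of a superprocess
\cite{Is}. We use it with $\mu=\theta\delta_0$, $\theta\ge0$, if $H>1$, and
with a bounded compactly supported function $\mu=\phi\ge0$ if $H<1$. In both
cases the solution exists, is unique and is nondecreasing in $t$ (see the proof
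of Lemma \ref{l:lln}).

Let $Z_\rho=Z+\sqrt{2\rho}\,Z'$, where $Z'$ is centered Gaussian, independent
of $Z$, with $E\la Z',\varphi\ra\la Z',\psi\ra=\int\varphi\,G\psi$.

\begin{thm}\label{t:all}
Assume that $\kappa_T\to\kappa\in[0,\infty]$ and $\rho_T\to\rho$. Then
$\la Y_T,\psi\ra$ converges in law to $\la Y,\psi\ra$ for every admissible
$\psi$, and $\la Y_T,\psi_\cdot\ra\convc\la Y,\psi_\cdot\ra$ for every
admissible family, where $Y$ is as follows.

\smallskip\noindent
(a) If $\kappa=0$, then $Y=Z_\rho$.

\smallskip\noindent
(b) If $0<\kappa<\infty$ and $H\ge1$, then $Y=L^{1/q}Z_\rho$. Here $L\ge0$ is a
nonconstant random variable, independent of $Z_\rho$, with
\[
 -\log Ee^{-\theta L}=
 \begin{cases}
 \theta\,(1+2c_\alpha^q\kappa\theta^\beta)^{-1/\beta},&H=1,\\
 \|U_{\theta\delta_0}(1)\|_1,&H>1.
 \end{cases}
\]
(c) If $0<\kappa<\infty$ and $H<1$, then $Y=\kappa^{-1/q}(\Lambda-\lambda)$,
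where $\Lambda$ is the random measure with
\begin{equation}\label{e:Lam}
 -\log Ee^{-\la\Lambda,\phi\ra}
 =\|\phi\|_1-\frac\kappa q\lim_{t\to\infty}\|U_\phi(t)\|_q^q .
\end{equation}
(d) If $\kappa=\infty$, then $Y=0$.
\end{thm}

\begin{rem}
(a) Since $\rho_T$ is bounded, the theorem lists all limit points of $Y_T$ for
arbitrary $H_T$, $V_T$ satisfying \eqref{e:stand}.

(b) For $\beta=1$ and constant $H_T$, $V_T$, part (a) applies when $\alpha<1$.
Convergence for a fixed test function in that situation is essentially the
central limit theorem of \cite{DR} and \cite{BGT2}.

(c) $L$ is the limit of $O_T([0,1])/(TH_T)$. For fixed systems at the
extinction border, random limits of this kind go back to \cite{CG} and
\cite{FG}; see also \cite{Ta}. For $H=\beta=1$, $L$ is compound Poisson with
exponential jumps, which parallels the result of \cite{LM} on super-Brownian
motion in dimension four. The form $L^{1/q}Z_\rho$ is analogous to the second
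order limit laws for a single stable process \cite{Ro}.
\end{rem}

\subsection{Small Hurst parameters}

The same systems produce fractional motions with any index in $(0,1)$ if two
short intervals are compared. Let
$\chi^\delta_t=\delta^{-1}(\ind_{[t,t+\delta]}-\ind_{[0,\delta]})$.

\begin{prop}\label{p:full}
Assume $1<H<2$, $\kappa_T\to0$, $\delta_T\to0$ and $\rho_T/\delta_T\to0$. Then
\[
 \big(\la Y_T,\chi_t^{\delta_T}\ra\big)_{t\ge0}\convf
 \Big(\int_\R\big(\gamma_\alpha(t-x)-\gamma_\alpha(x)\big)M(dx)\Big)_{t\ge0}.
\]
\end{prop}

The limit has index $H-1$, which ranges over the whole of $(0,1)$. Up to a
constant it is fBm for $\beta=1$. For $\beta<1$ it is the well-balanced lfsm if
$\alpha\neq1$, and the log-fractional stable motion if $\alpha=1$.

\section{Proofs}

\subsection{Preliminaries}\label{s:prel}

We write $V$ for $V_T$, and $f=\ind_{[0,1]}$. We use the standard estimates
$p_s(x)\asymp\min(s^{-1/\alpha},s|x|^{-1-\alpha})$ and
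$|\partial_sp_s|+|p_s'|+|p_s''|\le Cp_1$ for $1\le s\le2$. For
$1\le r\le\infty$,
\begin{align}
 \|\T_s\psi\|_r&\le\min\{\|\psi\|_r,\ Cs^{-(1-1/r)/\alpha}\|\psi\|_1\},
 \label{e:T1}\\
 \|\T_s\psi\|_r&\le Cs^{-(2-1/r)/\alpha}\int|y\psi(y)|dy
 \qquad\text{if }\textstyle\int\psi=0.\label{e:T2}
\end{align}
Now $H<1$ means $\alpha<1-1/q$, and $H<2$ means $\alpha<2-1/q$. So for
admissible $\psi$,
\[
 \psi^*:=\int_0^\infty|\T_s\psi|ds\in L^q\cap L^\infty .
\]

We write $\D e=R$ for the equation $e(t)=\T_te(0)+\int_0^t\T_{t-s}R(s)ds$. If
$a(t,x)$ is complex and bounded on bounded time intervals, then by the
Feynman--Kac formula $\D e=-ae+R$ implies
\begin{equation}\label{e:FK}
 e(t)=Q^a_{0,t}e(0)+\int_0^tQ^a_{s,t}R(s)ds,
\end{equation}
where
\[
 Q^a_{s,t}h(x)=E\Big[h(x+\vartheta_{t-s})
 \exp\Big\{-\int_0^{t-s}a(t-u,x+\vartheta_u)du\Big\}\Big].
\]
We have $Q^a_{s,t}=Q^a_{u,t}Q^a_{s,u}$ for $s\le u\le t$. If $\re a\ge k\ge0$,
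then $|Q^a_{s,t}h|\le Q^k_{s,t}|h|\le\T_{t-s}|h|$. In particular,
\begin{equation}\label{e:L1}
 \|e(t)\|_1\le\int_0^t\|R(s)\|_1ds\qquad\text{if }\re a\ge0,\ e(0)=0.
\end{equation}
For $z,w$ in the closed right half-plane,
\[
 z^q-w^q=qA(z,w)(z-w),\qquad A(z,w)=\int_0^1(sz+(1-s)w)^\beta ds.
\]
On that half-plane $z^\beta$ is $\beta$-H\"older, and
$\re z^\beta\ge(\re z)^\beta$ by concavity of $\log\cos$. Hence
\begin{equation}\label{e:A}
 \re A(z,w)\ge\frac{(\re z)^\beta}q,\qquad
 |(z+w)^q-z^q-w^q|\le C|z|^\beta|w| .
\end{equation}

Let $N^x$ be the system started from one particle at $x$. For a bounded complex
Borel function $\phi$ with compact support and $\re\phi\ge0$, put
\[
 v_\phi(t,x)=1-E\exp\Big\{-\int_0^t\la N^x_s,\phi\ra ds\Big\}.
\]
Then $|1-v_\phi|\le1$, so $\re v_\phi\ge0$, and $|v_\phi(t)|\le G_t|\phi|$.
Conditioning on the first branching, and the Poisson formula, give the standard
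identities
\begin{equation}\label{e:v}
 \D v_\phi=\phi(1-v_\phi)-\frac Vqv_\phi^q,\qquad
 Ee^{-\la O_T,\phi\ra}=\exp\Big\{-H_T\int v_\phi(T,x)dx\Big\}.
\end{equation}
For $\phi\ge0$, the function $v_\phi$ is nondecreasing in $t$, and it is
nondecreasing and subadditive in $\phi$. For general $\phi$,
\begin{equation}\label{e:apriori}
 |v_\phi|\le4v_{|\phi|},\qquad
 \|v_{|\phi|}(t)\|_\infty^q\le\frac{q\|\phi\|_\infty}V,\qquad
 \|v_{|\phi|}(t)\|_q^q\le\frac{q\|\phi\|_1}V .
\end{equation}
The first bound follows from $|1-e^{-z}|\le4(1-e^{-|z|})$ for $\re z\ge0$. For
the second, replace $|\phi|$ by the constant $\|\phi\|_\infty$, which turns
\eqref{e:v} into an ordinary differential equation. For the third, integrate
\eqref{e:v} to get $\frac Vq\int_0^t\|v_{|\phi|}(s)\|_q^qds\le t\|\phi\|_1$ for
all $t$, and use monotonicity in $s$.

The probability that $N^x_s\neq0$ is $(1+\beta Vs/q)^{-1/\beta}$. Therefore
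\begin{equation}\label{e:surv}
 |v_\phi(t)-v_\phi(s)|\le C(Vs)^{-1/\beta},\qquad t\ge s.
\end{equation}
Finally, $e(s)=v_\phi(t+s)-v_\phi(s)$ satisfies
$\D e=-\big(\phi+VA(v_\phi(t+s),v_\phi(s))\big)e$. By \eqref{e:FK} and
\eqref{e:A},
\begin{equation}\label{e:sub}
 |v_\phi(t+s)|\le|v_\phi(s)|+Q^k_{t,t+s}|v_\phi(t)|
 \qquad\text{if }0\le k\le\frac Vq(\re v_\phi)^\beta .
\end{equation}
In particular $t\mapsto\|v_\phi(t)\|_1$ is subadditive.

\begin{lem}\label{l:loc}
If $\phi$ vanishes outside $[-\tau^{1/\alpha},\tau^{1/\alpha}]$, then
\[
 \T_\tau|v_\phi(\tau)|\le C\,p_\tau\sup_{s\le\tau}\|v_\phi(s)\|_1,
\]
where $C$ depends only on $\alpha$.
\end{lem}

\begin{proof}
By scaling, which changes only $V$ and $\phi$, we may take $\tau=1$. Put
$w=|v_\phi|$ and fix $x$. Choose a smooth $\chi$ with
$\ind_{[-2,2]}\le\chi\le\ind_{[-3,3]}$, and for $s\in[0,1]$ let
$h_s(y)=(1-\chi(y))p_{2-s}(x-y)$. Since
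$\|\Delta_\alpha h\|_\infty\le C\|h\|_{C^2}$, the estimates on $p_s$ give
\[
 |(\partial_s+\Delta_\alpha)h_s|
 =\big|(\partial_s+\Delta_\alpha)\big(\chi\,p_{2-s}(x-\cdot)\big)\big|
 \le Cp_1(x).
\]
Hence $\T_\delta h_{s+\delta}\le h_s+C\delta p_1(x)$. By \eqref{e:sub},
$w(s+\delta)\le G_\delta|\phi|+\T_\delta w(s)$. As $h_{s+\delta}$ vanishes
within distance $1$ of the support of $\phi$, we obtain, uniformly in $s$,
\[
 \int w(s+\delta)h_{s+\delta}\le\int w(s)h_s
 +C\delta p_1(x)\|w(s)\|_1+O(\delta^2).
\]
Sum over a partition of $[0,1]$ and let $\delta\to0$. This gives
$\int w(1)h_1\le Cp_1(x)\sup_{s\le1}\|w(s)\|_1$. It remains to add
$\int w(1)\chi\,p_1(x-\cdot)\le Cp_1(x)\|w(1)\|_1$.
\end{proof}

\begin{lem}\label{l:comp}
Let $\phi$ be purely imaginary, $B$ compact and $0<m\le1$. Suppose that
$|1-v_\phi(t,x)|\le1-m$ for $x\in B$, $t\ge t_0$. Then, with
$\phi_0=\frac Vqm^q\ind_B$,
\[
 \re v_\phi(t_0+t,x)\ge v_{\phi_0}(t,x),\qquad t\ge0,\ x\in\R .
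\]
\end{lem}

\begin{proof}
Let $w(t)=|1-v_\phi(t_0+t)|$ and $w_0=1-v_{\phi_0}$. By \eqref{e:apriori},
$v_{\phi_0}\le m$. So $w\le w_0$ on $B$, and also at $t=0$. Apply the strong
Markov property at the minimum of $t$, the first branching time, and the
entrance time of the initial particle to $B$. Up to that time $\phi_0$
contributes nothing, and $\phi$ contributes a factor of modulus one. Moreover
$|\mathcal G(z)|\le\mathcal G(|z|)$, and $\mathcal G$ is increasing and
$1$-Lipschitz on $[0,1]$. Hence $d(t)=\sup_x(w-w_0)^+(t,x)$ satisfies
$d(t)\le V\int_0^td(s)ds$. Thus $d=0$, and
$\re v_\phi(t_0+t)\ge1-w(t)\ge v_{\phi_0}(t)$.
\end{proof}

\subsection{Reduction to one interval}

In this subsection and the next, $F$ is an arbitrary positive function of $T$,
and
\[
 n=F^q/V,\qquad \eps=F/n=V/F^\beta,\qquad\text{so that}\quad \eps^q=V/n^\beta.
\]
For $F=F_T$ we have $n=TH_T$ and $n/F^2=\rho_T$.

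Fix an admissible $\psi$. Put $\phi=-i\psi/F$, $v=v_\phi$, $g(t)=G_t\phi$ and
\[
 b(t)=-\frac1q(-iG_t\psi)^q+\frac n{F^2}\,\psi\,G_t\psi .
\]
By \eqref{e:v}, $\D(v-g)=-(\phi+VA(v,g))(v-g)+b/n$. For $F=F_T$ we also have
\begin{equation}\label{e:cf}
 Ee^{i\la Y_T,\psi\ra}=\exp\Big\{-\frac nT\int(v-g)(T,x)dx\Big\}.
\end{equation}
The exponent has nonpositive real part, so \eqref{e:L1} yields, for every $T$,
\begin{equation}\label{e:unif}
 \big|1-Ee^{i\la Y_T,\psi\ra}\big|\le\|\psi^*\|_q^q+\rho_T\|\psi\psi^*\|_1 .
\end{equation}
Given $\rho\ge0$, define
\[
 b_\infty=-\frac1q(-iG\psi)^q+\rho\,\psi\,G\psi,\qquad
 \sigma=\sigma(\psi)=\int b_\infty .
\]
Then $Ee^{i\la Z_\rho,\psi\ra}=e^{-\sigma}$, and in particular $\re\sigma\ge0$.

\begin{lem}\label{l:red}
Assume $F\to\infty$, $\eps\to0$ and $n/F^2\to\rho$. Let $u=v_{\sigma f/n}$.
Then for every $K>0$,
\[
 \frac nT\sup_{t\le KT}\|v(t)-g(t)-u(t)\|_1\to0 .
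\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e:Fu}
 \sup_t\|Fu(t)\|_q\le C,\qquad\sup_t\|Fu(t)\|_\infty\to0 .
\end{equation}
Let $w=Fv_{|\sigma|f/n}$. By \eqref{e:apriori}, $|Fu|\le4w$ and
$\|w(t)\|_q\le C$. By \eqref{e:v}, $\D w\le C\eps$. So for any $l>0$ we have
$w(t)\le C\eps l$ if $t\le l$, and
\[
 w(t)\le\T_lw(t-l)+C\eps l\le Cl^{-1/(q\alpha)}+C\eps l\qquad\text{if }t>l.
\]
Letting $T\to\infty$ and then $l\to\infty$ proves \eqref{e:Fu}.

Put $e=v-g-u$, $a=\phi+VA(v,g+u)$ and $d=b_\infty-\sigma f$. As $g$ is purely
imaginary, $\re(g+u)\ge0$ and so $\re a\ge0$. From \eqref{e:v},
\[
 \D e=-ae+\frac1n(d+R_1+R_2+R_3),
\]
where
\[
 R_1=b-b_\infty,\quad R_2=(\sigma f-n\phi)u,\quad
 R_3=-\frac{F^q}q\big((g+u)^q-g^q-u^q\big).
\]
The norm $\|R_1(t)\|_1$ is bounded, and it tends to $0$ as $t,T\to\infty$ by
dominated convergence. By \eqref{e:Fu},
$\|R_2(t)\|_1\le C(F^{-1}+nF^{-2})\|Fu(t)\|_\infty\to0$ uniformly in $t$. By
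\eqref{e:A} and H\"older's inequality, for every $l>0$,
\[
 \|R_3(t)\|_1\le C\int(\psi^*)^\beta|Fu(t)|
 \le Cl\|Fu(t)\|_\infty+C\|\psi^*\ind_{\{|x|>l\}}\|_q^\beta .
\]
So $\|R_3(t)\|_1\to0$ uniformly in $t$ as well. The contribution of
$R_1,R_2,R_3$ to \eqref{e:FK} is therefore $o(T/n)$ in $L^1$, uniformly in
$t\le KT$.

It remains to treat $d$. We have $|g|+|u|\le C/F$, and $|v|\le C(FV)^{-1/q}$ by
\eqref{e:apriori}. Hence $\|a\|_\infty\le C(F^{-1}+\eps+\eps^{1/q})\to0$. For
$t-s\ge l$,
\[
 \|Q^a_{s,t}d\|_1\le\|Q^a_{s,s+l}d\|_1
 \le\|\T_ld\|_1+l\|a\|_\infty\|d\|_1 .
\]
Since $d\in L^1$ and $\int d=0$, we have $\|\T_ld\|_1\to0$ as $l\to\infty$. It
follows that $\sup_{t\le KT}\int_0^t\|Q^a_{s,t}d\|_1ds=o(T)$.
\end{proof}

\subsection{Occupation time of one interval}

For $\theta>0$ let $W=nv_{\theta f/n}$. By \eqref{e:v} and \eqref{e:apriori},
\begin{equation}\label{e:W}
 \D W=\theta f(1-W/n)-\frac{\eps^q}qW^q,\qquad 0\le W/n\le C/F .
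\end{equation}

\begin{lem}\label{l:lln}
Assume $F\to\infty$ and let $\kappa\in[0,\infty)$.

\smallskip\noindent
(a) If $H>1$ and $\eps^qT^{q-\beta/\alpha}\to\kappa$, then
$T^{1/\alpha-1}W(Tt,T^{1/\alpha}\cdot)\to U_{\theta\delta_0}(t)$ in $L^1$,
uniformly for $t$ in bounded intervals.

\smallskip\noindent
(b) If $H=1$ and $\eps^q\log T\to\kappa$, then
$\|W(T)\|_1/T\to\theta(1+2c_\alpha^q\kappa\theta^\beta)^{-1/\beta}$.

\smallskip\noindent
(c) If $H<1$ and $\eps^q\to\kappa$, then for bounded compactly supported
$\phi\ge0$, $\|nv_{\phi/n}(T)\|_1/T$ converges to the right hand side of
\eqref{e:Lam}.
\end{lem}

\begin{proof}
(a) Denote the rescaled function by $W_T$. Let
$k_T=\eps^qT^{q-\beta/\alpha}$ and $f_T=T^{1/\alpha}f(T^{1/\alpha}\cdot)$. By
\eqref{e:W}, $W_T=\Gamma_T-E_T$, where $\Gamma_T(0)=E_T(0)=0$ and
\[
 \D\Gamma_T=\theta f_T\,(1+O(1/F)),\qquad \D E_T=\frac{k_T}qW_T^q .
\]
As $H>1$, $\|p_s\|_q$ is integrable at $s=0$. Hence
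$\Gamma_T(t)\to\theta G_t\delta_0$ in $L^1\cap L^q$, uniformly in $t\le K$. For
two indices $T,S$, with $A=A(W_T,W_S)$,
\[
 \D(E_T-E_S)=-k_TA\,(E_T-E_S)+k_TA\,(\Gamma_T-\Gamma_S)+\frac{k_T-k_S}qW_S^q .
\]
Here $0\le A\le(\Gamma_T+\Gamma_S)^\beta$. By \eqref{e:L1} and H\"older's
inequality, $E_T$ is Cauchy in $C([0,K],L^1)$, and hence so is $W_T$. Since
$0\le W_T\le\Gamma_T$, the convergence also holds in $L^q([0,K]\times\R)$. The
limit therefore solves \eqref{e:U}, and it inherits monotonicity in $t$ and
$\theta$.

For uniqueness, the difference $e$ of two nonnegative solutions satisfies
$\D e=-ae$ with $a\ge0$ and $ae\in L^1([0,K]\times\R)$. Apply \eqref{e:L1} with
the potential $a\wedge l$ and $R=-(a-l)^+e$. Letting $l\to\infty$ gives $e=0$.

\smallskip
(b) Now $\alpha=\beta/q$ and $(1-\alpha)q=1$. By scaling,
$\int_0^\infty p_s(1)\frac{ds}s=\frac\alpha2$, and
$\int_0^\infty p_s(1)ds=c_\alpha$. The function
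$y(z)=\theta(1+2c_\alpha^q\kappa\theta^\beta z)^{-1/\beta}$ solves
\begin{equation}\label{e:ode}
 \frac\alpha2y'+\frac\kappa q(c_\alpha y)^q=0,\qquad y(0)=\theta .
\end{equation}
Put $y_T(s)=y(\log(s\vee1)/\log T)$ and
$\widetilde W(t)=\int_0^ty_T(s)\T_sf\,ds$. Then
$\|\widetilde W(T)\|_1/T\to y(1)$, and
\[
 \D\widetilde W=\theta f-\frac{\eps^q}q\widetilde W^q+R,\qquad
 R(t)=\int_0^ty_T'(s)\T_sf\,ds+\frac{\eps^q}q\widetilde W(t)^q .
\]
By \eqref{e:W} and \eqref{e:L1}, it suffices to show that
$\int_0^T\|R(t)\|_1dt=o(T)$. Using $\T_sf\le Cp_{s+1}$ we get, for $t\le T$,
\begin{equation}\label{e:R}
\begin{split}
 |R(t,x)|\log T&\le C\int_1^{2T}p_s(x)\frac{ds}s
 +C\Big(\int_1^{2T}p_s(x)ds\Big)^q\\
 &\le C\min\Big\{\frac1{1+|x|},\frac T{|x|^{1+\alpha}}\Big\}.
\end{split}
\end{equation}
Next let $|x|\to\infty$ and $t/|x|^\alpha\to\infty$ with $t\le T$, and put
$z=\alpha\log|x|/\log T$. Replace $s$ by $|x|^\alpha s$ in both time integrals
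defining $R$. We have $|x|\T_{|x|^\alpha s}f(x)\to p_s(1)$, and this expression
is at most $p_s(1/2)$ for $|x|\ge2$. By dominated convergence and
\eqref{e:ode},
\[
 |x|R(t,x)\log T=\frac\alpha2y'(z)+\frac\kappa q(c_\alpha y(z))^q+o(1)=o(1).
\]
Use this on $\{1/\delta\le|x|\le\delta t^{1/\alpha}\}$ and use \eqref{e:R}
elsewhere. Letting $T\to\infty$ and then $\delta\to0$, we obtain
$\|R(sT)\|_1\to0$ for each $s\in(0,1]$. By \eqref{e:R} the convergence is
bounded, which proves (b).

\smallskip
(c) For $\kappa=0$ we have $U_\phi(t)=G_t\phi$. For $\kappa>0$, repeat the
argument of (a) without rescaling, with $V=\kappa n^\beta$ and $n\to\infty$. It
shows that $U_\phi$ exists, is unique and is nondecreasing in $t$. Both
$U_\phi$ and $nv_{\phi/n}$ are bounded by $G\phi\in L^q\cap L^\infty$. So
\eqref{e:L1} gives
\[
 \frac1T\|nv_{\phi/n}(T)-U_\phi(T)\|_1\le\frac CF+C|\eps^q-\kappa|\to0 .
\]
Finally,
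$\|U_\phi(T)\|_1=T\|\phi\|_1-\frac\kappa q\int_0^T\|U_\phi(t)\|_q^qdt$.
\end{proof}

\begin{lem}\label{l:decay}
Let $\theta=1$ and $\omega(t)=\|W(t)\|_1/t\in(0,1]$. There is
$c=c(\alpha,\beta)>0$ such that
\[
 \omega(t)-\omega(2t)\ge c\,\omega(t)^q\min\{1,\eps^qt^{q-\beta/\alpha}\},
 \qquad t\ge1 .
\]
\end{lem}

\begin{proof}
Let $e(s)=W(t+s)-W(s)\ge0$ and $m=\|e(0)\|_1=t\omega(t)$. By \eqref{e:W},
$\D e\le-\eps^qe^q/q$. Therefore $e(s)\le\T_sW(t)$, the norm $\|e(s)\|_1$ is
nonincreasing, and
\[
 2t(\omega(t)-\omega(2t))=m-\|e(t)\|_1\ge\frac{\eps^q}q\int_0^t\|e(s)\|_q^qds .
\]
If $\|e(t)\|_1\le m/2$, the claim follows from the equality. Assume the
opposite. By symmetry, $P(|x+\vartheta_s|>y)\le2P(|x+\vartheta_t|>y)$ for
$s\le t$. So by Lemma \ref{l:loc} there is $l=l(\alpha)$ such that each $e(s)$,
$s\le t$, has mass at most $m/4$ outside $[-lt^{1/\alpha},lt^{1/\alpha}]$. It
then has mass at least $m/4$ inside, and H\"older's inequality gives
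$\|e(s)\|_q^q\ge cm^qt^{-\beta/\alpha}$. This implies the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:all}}

Take $F=F_T$. Then $F\to\infty$, and $\eps^q$ is the first factor of $\kappa_T$
in \eqref{e:kappa}. Let $L_T=\la O_T,f\ra/n$. If $\eps\to0$, then \eqref{e:v},
\eqref{e:cf} and Lemma \ref{l:red} give
\begin{equation}\label{e:transfer}
 Ee^{i\la Y_T,\psi\ra}-Ee^{-\sigma(\psi)L_T}\to0 .
\end{equation}

(a), (b) Here $\eps\to0$. We have $EL_T=1$ and
$-\log Ee^{-\theta L_T}=\|W(T)\|_1/T$. By Lemma \ref{l:lln}, $L_T$ converges in
law to $L$, where $L=1$ if $\kappa=0$. Since $\rho=0$ unless $q=2$, we have
$\sigma(\theta\psi)=\theta^q\sigma(\psi)$ for $\theta\ge0$. So
\eqref{e:transfer} identifies the limit as $L^{1/q}Z_\rho$.

For $\kappa>0$ the function $\Phi(\theta)=-\log Ee^{-\theta L}$ is not linear,
so $L$ is nonconstant. This is evident for $H=1$. For $H>1$, integrating
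\eqref{e:U} gives $0<\theta-\Phi(\theta)\le C\theta^q$ for all $\theta>0$.

(c) The random measures $O_T/n$ have mean $\lambda$, so they are tight. By
Lemma \ref{l:lln}(c) they converge in law to a random measure $\Lambda$, whose
mean is at most $\lambda$. By $L^1$ approximation the convergence extends from
continuous to bounded Borel test functions with compact support, and
\eqref{e:Lam} holds. It remains to note that $Y_T=\eps^{-1}(O_T/n-\lambda)$.

(d) Passing to subsequences, we may assume that $\eps$ has a limit in
$[0,\infty]$. If $\eps\to\infty$, then
$E|\la Y_T,\psi\ra|\le2\|\psi\|_1/\eps\to0$. Otherwise $H\ge1$. Summing Lemma
\ref{l:decay} over $t=2^{-j}T$ we get
\[
 1\ge c\,\omega(T)^q\sum_{1\le j\le\log_2T}
 \min\{1,\eps^q(2^{-j}T)^{q-\beta/\alpha}\}.
\]
The exponent $q-\beta/\alpha$ is zero for $H=1$ and positive for $H>1$. In both
cases $\kappa_T\to\infty$ forces the sum to diverge. Hence $\omega(T)\to0$,
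that is, $L_T\to0$ in probability. If $\eps\to0$, we conclude by
\eqref{e:transfer}. If $\lim\eps>0$, we use that $\int\psi=0$, so that
$|\la Y_T,\psi\ra|$ is at most $C/\eps$ times a sum of a fixed number of
variables distributed as $L_T$.

By linearity, finite dimensional distributions converge in all four cases. To
prove tightness, let $\psi=\psi_t-\psi_s$, with $s,t$ in a bounded interval and
$\delta=|t-s|\le1$. Fix $0<\nu<\min(\alpha,\beta/q)$ and let
$r\in\{q,\infty\}$. Interpolation between the two bounds in \eqref{e:T1} gives
$\|\T_u\psi\|_r\le C\delta^{1/r+\nu}u^{-\nu/\alpha}$. By \eqref{e:T1} or
\eqref{e:T2}, $\int_1^\infty\|\T_u\psi\|_rdu\le C\delta$. Thus
$\|\psi^*\|_r\le C\delta^{1/r+\nu}$. Applying \eqref{e:unif} to $\theta\psi$,
we obtain for $0<y\le1$,
\[
 P(|\la Y_T,\psi\ra|>y)
 \le y\int_0^{2/y}\big|1-Ee^{i\theta\la Y_T,\psi\ra}\big|d\theta
 \le Cy^{-2}|t-s|^{1+\nu}.
\]
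The processes $\la Y_T,\psi_\cdot\ra$ start at $0$, and they are continuous
because $O_T$ has no atoms. Tightness follows from Kolmogorov's criterion
\cite[Theorem 12.3]{Bi}, whose proof uses only such a tail bound. \qed

\subsection{Proof of Theorem \ref{t:main}}

Condition (i) says that $\kappa_T\to0$ and $\rho_T\to0$. So (i) implies (ii) by
Theorem \ref{t:all}(a), and (ii) clearly implies (iii).

Assume that (iii) holds and (i) fails. From now on $F=F'_T$, and $n,\eps$ refer
to this $F$. Pass to a sequence along which $\eps$ has a limit in $[0,\infty]$
and $(\kappa_T,\rho_T)\to(\kappa,\rho)\ne(0,0)$. Let $\psi=\psi_1$ and
$v^{(\theta)}=v_{-i\theta\psi/F}$. Taking moduli of characteristic functions in
(iii), we find $c_0>0$ such that
\begin{equation}\label{e:J}
 J_T(\theta):=H_T\int\re v^{(\theta)}(T,x)dx\to c_0\theta^q,\qquad\theta>0 .
\end{equation}
The variables $\la Y_T,\psi\ra$ are tight and the limit in (iii) is
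nondegenerate. Therefore $F\le CF_T$, that is,
\begin{equation}\label{e:eps}
 V_T(TH_T)^{-\beta}\le C\eps^q .
\end{equation}
In particular, $\eps\to0$ and $H<1$ imply $\kappa=0$. The following four cases
are thus exhaustive, and we derive a contradiction in each.

\medskip\noindent
\emph{Case 1: $\lim\eps>0$.} Let $B=[\frac13,\frac23]$. We claim that there are
constants $c,t_0,\eps_0$, depending only on $\alpha,\beta$ and $\inf V_T$, with
the following property. For any $F>0$ such that $FV\le1$ or
$V/F^\beta\ge\eps_0$,
\begin{equation}\label{e:anti}
 |1-v_{-i\psi/F}(t,x)|\le1-c\min\{1,(FV)^{-1/q}\},\qquad x\in B,\ t\ge t_0 .
\end{equation}

Suppose first that $FV\le1$. Then $t_1=2\pi F\lfloor1/(FV)\rfloor$ lies in
$[\pi/V,2\pi/V]$. The path $x+\vartheta$ stays in $(0,1)$ up to time $t_1$ with
probability at least $c$. Independently, the initial particle dies childless at
time $s$ with density $Ve^{-Vs}/q$. So for $t\ge t_1$ the law of
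$\int_0^t\la N^x_s,\psi\ra ds$ dominates the measure $cV\ind_{[0,t_1]}(s)ds$.
This measure has mass at least $c\pi$, and it integrates $e^{is/F}$ to zero.
This gives \eqref{e:anti}.

Suppose now that $FV\ge1$, and put $h=(FV)^{-1/q}$. Let $\Xi$ be the total
lifetime of all particles of $N^x$, and let $z=1-Ee^{i\Xi/F}$. The law of
$V\Xi$ is absolutely continuous and does not depend on $V$. So $z$ is a
continuous function of $FV$, with $|1-z|<1$. Conditioning on the first
branching gives $z^q=-iqh^q(1-z)$, whence $z\sim q^{1/q}e^{-i\pi/(2q)}h$ as
$h\to0$. Consequently $|1-z|\le1-c_*h$ for all $h\le1$, with
$c_*=c_*(\beta)>0$.

Put $t_1=KhF=K(V/F^\beta)^{-1/q}$. Splitting according to whether the family is
extinct at time $t_1$, we get for $x\in B$ and $t\ge t_1$,
\begin{align*}
 |v_{-i\psi/F}(t,x)-z|
 &\le C(Vt_1)^{-1/\beta}+\frac2F\int_0^{t_1}P(|\vartheta_s|\ge\tfrac13)ds\\
 &\le Ch\big(K^{-1/\beta}+K^2\eps_0^{-1/q}\big).
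\end{align*}
Choosing first $K$ and then $\eps_0$ large makes this at most $c_*h/2$. This
proves \eqref{e:anti}.

We return to $F=F'_T$. Suppose $FV\to0$ along a subsequence. Then
\eqref{e:anti}, applied to $F/\theta$, gives
$\limsup J_T(\theta)\ge c\inf H_T/3$ for every $\theta>0$. This contradicts
\eqref{e:J} for small $\theta$. Hence $FV$ is bounded away from zero.

Dividing $F$ by a constant only changes $c_0$ in \eqref{e:J}, so we may assume
$\eps\ge\eps_0$. By \eqref{e:anti}, Lemma \ref{l:comp} applies to $v^{(1)}$
with $\phi_0=c\ind_B/F$ for some $c>0$. By monotonicity and subadditivity in
time, for $T\ge2t_0$,
\[
 J_T(1)\ge H_T\|v_{\phi_0}(T-t_0)\|_1\ge\tfrac12H_T\|v_{\phi_0}(T)\|_1 .
\]
For $\theta\ge1$, the function $\theta|\psi|/F$ is bounded by a sum of at most
$C\theta$ translates of $\phi_0$. By \eqref{e:apriori} and subadditivity in
$\phi$,
\[
 J_T(\theta)\le C\theta H_T\|v_{\phi_0}(T)\|_1\le C\theta J_T(1).
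\]
Since $q>1$, this contradicts \eqref{e:J} for large $\theta$.

\medskip\noindent
\emph{Case 2: $\eps\to0$, $\kappa<\infty$.} Theorem \ref{t:all}(a) or (b)
applies, and its limit $Y$ is nondegenerate. By convergence of types, $F_T/F$
has a finite positive limit, and so
\[
 |Ee^{i\theta\la Y,\psi_t\ra}|=\exp\{-c\,\theta^qt^{qH}\},\qquad\theta,t>0.
\]
If $\kappa>0$, then $H\ge1$ and $G\psi$ is odd, so $\sigma(\psi)$ is real and
positive. The last display then makes $\Phi$ linear, which is false. If
$\kappa=0$, then $\rho>0$ and $q=2$. The variance of $\la Y,\psi_t\ra$ is
$C_1t^{2\alpha+1}+C_2t^{\alpha+1}$ with $C_1,C_2>0$, again a contradiction.

\medskip\noindent
\emph{Case 3: $\eps\to0$, $\kappa=\infty$, $H=1$.} Apply Lemma \ref{l:decay}
with $F$ replaced by $V^{1/\beta}$, so that $n$ becomes $V^{1/\beta}$ and
$\eps$ becomes $1$. It gives $\omega(2t)\le\omega(t)-c\,\omega(t)^q$. Hence
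$\omega(2t)^{-\beta}\ge\omega(t)^{-\beta}+c\beta$, and
$\omega(T)\le C(\log T)^{-1/\beta}$. Since $F'_T\ge V^{1/\beta}$ for large $T$,
\eqref{e:apriori} yields
\[
 J_T(1)\le8H_T\|v_{V^{-1/\beta}f}(T)\|_1
 \le CTH_T(V\log T)^{-1/\beta}=C\kappa_T^{-1/\beta}\to0 .
\]
This contradicts \eqref{e:J}.

\medskip\noindent
\emph{Case 4: $\eps\to0$, $\kappa=\infty$, $H>1$.} We first find the behavior
of $v^{(\theta)}$ on the time scale $\tau$ at which the nonlinearity becomes
important, and then carry the information to time $T$. Define $\tau,r,h$ by
\[
 \eps^q\tau^{q-\beta/\alpha}=1,\qquad r=\tau^{1/\alpha},\qquad
 h=(V\tau)^{-1/\beta}.
\]
Then $\tau\to\infty$, $h\to0$ and $\tau/n=hr$. By \eqref{e:eps},
$(T/\tau)^{q-\beta/\alpha}\ge c\kappa_T\to\infty$. Also $F\to\infty$ and
$n/F^2=F^{q-2}/V\to\rho$.

By \eqref{e:T1} and \eqref{e:T2}, for $t\le K\tau$,
\[
 \frac n\tau\,\frac{\|G_t\psi\|_1}F
 \le C_K\,\tau^{-\beta/(q\alpha)}(\log\tau+\tau^{1-1/\alpha})\to0,
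\]
because $H<2$. As $\psi$ is odd, $\sigma=\sigma(\psi)>0$. Let
$U^{(\theta)}=U_{\theta^q\sigma\delta_0}$, with $\kappa$ replaced by $1$ in
\eqref{e:U}. Lemmas \ref{l:red} and \ref{l:lln}(a), with $\tau$ in place of
$T$, give for all $K,\theta>0$,
\begin{equation}\label{e:short}
 \sup_{t\le K}\big\|h^{-1}v^{(\theta)}(\tau t,r\,\cdot)
 -U^{(\theta)}(t)\big\|_1\to0 .
\end{equation}
The last bound in \eqref{e:apriori} and Fatou's lemma give
$\|U^{(\theta)}(1)\|_q^q\le q\sigma\theta^q$. So for every $l>0$,
\[
 \|U^{(\theta)}(1)\|_1\le Cl^{\beta/q}\theta
 +\sigma\theta^q\int_0^1P(|\vartheta_s|>l)ds ,
\]
and consequently
\begin{equation}\label{e:small}
 \|U^{(\theta)}(1)\|_1=o(\theta^q)\qquad\text{as }\theta\to\infty .
\end{equation}

By \eqref{e:U} and monotonicity in time, $U^{(1)}(1)\ne0$. Choose $c_1>0$ and a
bounded set $I$ with $\lambda(I)>0$ on which $U^{(1)}(1)\ge4c_1$. Then choose
an integer $K\ge1$ such that the right hand side of \eqref{e:surv} at $s=K\tau$
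is at most $c_1h$. Fix $\theta\ge1$ and let $T$ be large. The constants below
depend on neither $\theta$ nor $T$.

By \eqref{e:short}, and since $h\to0$, the function
$h^{-1}(1-|1-v^{(\theta)}(K\tau,r\,\cdot)|)$ converges in measure to
$U^{(\theta)}(K)\ge U^{(1)}(1)$. Hence there is a compact set $B\subset rI$
with $\lambda(B)\ge r\lambda(I)/2$ on which $|1-v(K\tau)|\le1-2c_1h$, for both
$v=v^{(1)}$ and $v=v^{(\theta)}$. By the choice of $K$, we then have
$|1-v(t)|\le1-c_1h$ on $B$ for all $t\ge K\tau$. Lemma \ref{l:comp} gives
\begin{equation}\label{e:u0}
 \min\{\re v^{(1)}(t),\re v^{(\theta)}(t)\}\ge
 u_0(t):=v_{\phi_0}((t-K\tau)^+),\qquad
 \phi_0=\frac{c_1^qh}{q\tau}\ind_B .
\end{equation}
Put $k=\frac Vqu_0^\beta$ and $Q=Q^k$. Since $u_0\le c_1h$, we have
$k\le C/\tau$. Let $s_j=T-j\tau$ for $0\le j\le l$, where $l$ is chosen so that
$s_l\in[(K+2)\tau,(K+3)\tau)$. Set
\[
 \Sigma=\sum_{j=0}^l\|Q_{s_j,T}\,p_\tau\|_1\ge1,\qquad
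 m_\theta=\sup_{s\le\tau}\|v^{(\theta)}(s)\|_1 .
\]
We compare both $J_T(\theta)$ and $J_T(1)$ with $\Sigma$.

By \eqref{e:u0} we may iterate \eqref{e:sub} with this $k$, which gives
\[
 |v^{(\theta)}(T)|\le\sum_{j=0}^{l-1}Q_{s_j,T}|v^{(\theta)}(\tau)|
 +Q_{s_l,T}|v^{(\theta)}(s_l)| .
\]
The term $j=0$ and the last term have total $L^1$ norm at most
$(K+4)m_\theta$. For $j\ge1$, Lemma \ref{l:loc} gives
\[
 Q_{s_j,T}|v^{(\theta)}(\tau)|\le Q_{s_{j-1},T}\T_\tau|v^{(\theta)}(\tau)|
 \le Cm_\theta\,Q_{s_{j-1},T}\,p_\tau .
\]
Therefore
\begin{equation}\label{e:up}
 J_T(\theta)\le CH_T\,m_\theta\Sigma .
\end{equation}

On the other hand, $\D u_0=-ku_0+\phi_0(1-u_0)\ind_{\{t\ge K\tau\}}$. So
\eqref{e:FK} gives $u_0(T)\ge\frac12\int_{K\tau}^TQ_{s,T}\phi_0\,ds$. The
intervals $[s_j-2\tau,s_j-\tau)$, $0\le j\le l$, are disjoint subsets of
$[K\tau,T]$. For $s$ in the $j$th of them,
\[
 Q_{s,s_j}\phi_0\ge c\,\T_{s_j-s}\phi_0\ge c\,\frac{hr}\tau\,p_\tau .
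\]
Here we used $k\le C/\tau$, and $p_u(x-y)\ge cp_\tau(x)$ for
$u\in[\tau,2\tau]$, $y\in rI$. Together with \eqref{e:u0} this yields
\begin{equation}\label{e:low}
 J_T(1)\ge H_T\|u_0(T)\|_1\ge cH_T\,hr\,\Sigma .
\end{equation}

By \eqref{e:short}, $m_\theta/(hr)\to\|U^{(\theta)}(1)\|_1$. Dividing
\eqref{e:up} by \eqref{e:low} and using \eqref{e:J}, we get
$\theta^q\le C\|U^{(\theta)}(1)\|_1$ for all $\theta\ge1$. This contradicts
\eqref{e:small} and completes the proof. \qed

\subsection{Proof of Proposition \ref{p:full}}

Fix a linear combination $\chi^\delta=\sum_ja_j\chi^\delta_{t_j}$, and let
$\mu=\sum_ja_j(\delta_{t_j}-\delta_0)$ be the corresponding combination of
Dirac measures. As $1<H<2$, the function $\min(\|p_s\|_q,\|p'_s\|_q)$ is
integrable on $(0,\infty)$. By dominated convergence,
\[
 \eta(\delta):=\int_0^\infty\|\T_s(\chi^\delta-\mu)\|_qds\to0
 \qquad\text{as }\delta\to0.
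\]
In particular $G\chi^\delta\to\gamma_\alpha*\mu$ in $L^q$, so
$\la Z,\chi^\delta\ra\to\int\gamma_\alpha*\mu\,dM$ in probability. For fixed
$\delta$, $\la Y_T,\chi^\delta\ra$ converges in law to $\la Z,\chi^\delta\ra$
by Theorem \ref{t:all}(a).

Let $\psi=\chi^{\delta_T}-\chi^\delta$ with $\delta_T\le\delta\le1$. Then
$\|\psi\|_1\le C$ and $\|\psi^*\|_q\le\eta(\delta)+\eta(\delta_T)$. Also
$\|\psi^*\|_\infty\le C/\delta_T$ by \eqref{e:T1} and \eqref{e:T2}. Since
$\rho_T/\delta_T\to0$, \eqref{e:unif} gives
\[
 \limsup_{T\to\infty}\big|1-Ee^{i\theta\la Y_T,\psi\ra}\big|
 \le|\theta|^q\eta(\delta)^q,\qquad\theta\in\R.
\]
So $\la Y_T,\psi\ra\to0$ in probability as $T\to\infty$ and then $\delta\to0$,
and the proposition follows. \qed

\end{document}
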